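\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{war}[thm]{Warning}

\newcommand{\bD}{\mathbf{D}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\xF}{\mathbb{F}}
\newcommand{\sE}{\mathsf{E}}\newcommand{\sV}{\mathsf{V}}
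\newcommand{\op}{\mathrm{op}}\newcommand{\el}{\mathrm{el}}\newcommand{\eqf}{\mathrm{eqf}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Fin}{\mathrm{Fin}}\newcommand{\Set}{\mathrm{Set}}\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CMon}{\mathrm{CMon}}\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Alg}{\mathrm{Alg}}\newcommand{\Algd}{\mathrm{Algd}}
\newcommand{\Seg}{\mathrm{Seg}}\newcommand{\Sig}{\mathrm{Sig}}\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Env}{\mathrm{Env}}\newcommand{\Str}{\mathrm{Str}}\newcommand{\Dag}{\mathrm{Dag}}
\newcommand{\Csp}{\mathrm{Csp}}\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pPROP}{\mathrm{pPROP}}\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Map}{\mathrm{Map}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}}\newcommand{\inp}{\mathrm{in}}\newcommand{\out}{\mathrm{out}}
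\newcommand{\act}{\rightsquigarrow}
\DeclareMathOperator*{\colim}{colim}

\title{String diagrams for enriched $\infty$-PROPs and $\infty$-properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barkan and Steinebrunner identified Segal presheaves on connected directed acyclic graphs with symmetric monoidal $\infty$-categories that satisfy a freeness condition.
We remove the connectivity on one side and the freeness on the other, and we allow enrichment in an arbitrary symmetric monoidal $\infty$-category $\cV$.
That is, we show that $\cV$-enriched Segal objects on a category of all directed acyclic graphs are the same as symmetric monoidal $\cV$-categories with a space of generators.
We deduce the comparison theorem for $\infty$-properads enriched in any $\cV$.
We also deduce that strict symmetric monoidal dg-categories over a field $k$ model $k$-linear symmetric monoidal $\infty$-categories if and only if $k$ has characteristic zero.

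The main tool is an explicit cell structure on the free symmetric monoidal $\infty$-category on a signature, with one cell for each connected string diagram.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Historical context}
A PROP \cite{Mac65} can be described in two ways.
It is a symmetric monoidal category with a chosen set of generating objects, and it is a collection of operations that can be composed along directed acyclic graphs.
The two descriptions agree by the Joyal--Street theorem on string diagrams \cite{JS91}; see also \cite{YJ15}.
If we only compose along connected graphs we obtain Vallette's properads \cite{Val07}.

For $\infty$-categories the two descriptions have been compared in special cases.
Haugseng--Kock \cite{HK21} treated $\infty$-operads.
Barkan--Steinebrunner \cite{BS22} then showed that complete Segal presheaves on the category $\bG$ of connected acyclic graphs, the $\infty$-properads of Hackney--Robertson--Yau \cite{HRY15}, are equivalent to symmetric monoidal $\infty$-categories that are \emph{equifibered} over the category $\Csp$ of cospans of finite sets.
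In such a category the spaces of objects and of morphisms are free $\mathbb{E}_\infty$-monoids and composition is a free map.
This is a strong restriction: it excludes all non-trivial automorphisms of the unit, and, as they point out, the PROP for bialgebras.

This left two questions open.
The first concerns general PROPs.
Haugseng--Kock proposed a definition of $\infty$-PROPs but did not relate it to graphs.
Hackney proposed that there should be a category of disconnected graphs with a nerve theorem for PROPs \cite{Hac22}, and suggested comparing its Segal presheaves with their definition \cite{Hac21}.
The second concerns enrichment, which is where properads first arose.
Enriched $\infty$-properads were defined by Chu--Hackney \cite{CH22}, but we know of no comparison between them and enriched symmetric monoidal $\infty$-categories.
For enriched $\infty$-operads an envelope was recently constructed by Zetto \cite{Zet26}, who also reports that Barkan and Steinebrunner have considered extending his framework to properads.
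In this paper we answer both questions.

\subsubsection*{Segal PROPs}
In Section~\ref{sec:graphs} we define a $1$-category $\bD \supset \bG$ whose objects are all finite directed acyclic graphs.
Let $\cV$ be a symmetric monoidal $\infty$-category.
Following \cite{GH15,CH22,CHa23}, a \emph{$\bD$-algebroid} $Y$ in $\cV$ has a space $X$ of colours, objects of operations $Y(x;y) \in \cV$ for finite families $x$ and $y$ of colours, and coherent composition maps indexed by $\bD$.
These form an $\infty$-category $\Algd_\bD(\cV)$.
When $\cV$ is the $\infty$-category $\cS$ of spaces this is the $\infty$-category $\Seg_\bD(\cS)$ of Segal presheaves on $\bD$.
An algebroid is \emph{complete} if its underlying $\cV$-category of unary operations is.
We write $\SM(\cV) = \CAlg(\Cat^\cV)$ for the $\infty$-category of symmetric monoidal $\cV$-categories.

\begin{thmA}[\ref{thm:enriched}, \ref{prop:flagged}, \ref{cor:complete}]\label{A}
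For every symmetric monoidal $\infty$-category $\cV$ there is an equivalence
\[
\Algd_\bD(\cV) \;\simeq\;
\left\{ \big(\cC \in \SM(\cV),\ X \to \cC^\simeq\big) \;\middle|\; X \text{ generates the objects of $\cC$ under } \otimes \right\}
\]
under which $Y(x;y) \simeq \Hom_\cC(\bigotimes_i x_i, \bigotimes_j y_j)$.
An algebroid is complete if and only if $X \to \cC^\simeq$ is a monomorphism.
\end{thmA}

There is no freeness hypothesis on $\cC$, and $\cV$ need not have any colimits.
In particular we may take $X = \cC^\simeq$.

\begin{corA}[\ref{cor:complete}]
$\SM(\cV)$ is a reflective full subcategory of $\Algd_\bD(\cV)$.
The $\infty$-PROPs of Haugseng--Kock form a proper full subcategory of the complete Segal presheaves on $\bD$.
\end{corA}

For $\cV = \Set$ we also obtain the nerve theorem for PROPs proposed by Hackney (Remark~\ref{rem:nerve}).

\subsubsection*{Enriched $\infty$-properads}
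In an enriched category a map to $\Csp$ has to be replaced by a grading.
A \emph{$\Csp$-graded} PROP has an object $P(c) \in \cV$ for each coloured cospan $c$, and we call it \emph{equifibered} if the tensor product maps $\bigotimes_i P(c_i) \to P(\coprod_i c_i)$ are equivalences.

\begin{thmA}[\ref{thm:properads}, \ref{thm:envelope}]\label{C}
For every symmetric monoidal $\infty$-category $\cV$, the $\infty$-category $\Algd_\bG(\cV)$ is equivalent to that of equifibered $\Csp$-graded PROPs in $\cV$.
If $\cV$ is presentably symmetric monoidal, there is an adjunction
\[
\Env_\bG \colon \Algd_\bG(\cV) \rightleftarrows \SM(\cV) : \cU
\]
where $\cU$ takes the properad of morphisms, and for $x \colon I \to X$ and $y \colon J \to X$ we have
\[
\Hom_{\Env_\bG(Y)}\Big(\bigotimes_{i} x_i, \bigotimes_{j} y_j\Big) \simeq \colim_{(I \to K \leftarrow J) \in \Map_\Csp(I,J)}\ \bigotimes_{k \in K} Y(x|_{I_k}; y|_{J_k}).
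\]
\end{thmA}

The case $\cV = \cS$ is the comparison theorem of \cite{BS22}, which we do not use in the proof.
For general $\cV$ the adjunction identifies algebras over an enriched $\infty$-properad $Y$ with symmetric monoidal $\cV$-functors out of $\Env_\bG(Y)$.

\subsubsection*{Rectification}
Theorem~\ref{A} turns symmetric monoidal $\cV$-categories into algebras over a coloured operad in sets, and such algebras can sometimes be rectified.

\begin{thmA}[\ref{thm:rect}, \ref{rem:charp}]\label{D}
Let $k$ be a field with derived $\infty$-category $\mathcal{D}(k)$.
The functor
\[
\{\text{strict symmetric monoidal dg-categories}\}[\text{quasi-equivalences}^{-1}] \longrightarrow \SM(\mathcal{D}(k))
\]
is an equivalence if $k$ has characteristic zero.
In positive characteristic it is not essentially surjective.
\end{thmA}

The closest results we know are Haugseng's rectification of enriched $\infty$-categories \cite{Hau15} and Chu--Hackney's rectification of $\infty$-properads in characteristic zero \cite{CH22}, whose strategy we follow.
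Nikolaus--Sagave \cite{NS17} prove a result of a different kind, presenting presentably symmetric monoidal $\infty$-categories by model categories.

\subsubsection*{String diagrams}
All of the above rests on a homotopy coherent Joyal--Street theorem.
A \emph{signature} $A$ consists of a space of colours and a space of operations with inputs and outputs.
Let $\Str(A)_n$ be the space of acyclic graphs that are labelled by $A$ and cut into $n$ layers.

\begin{thmA}[\ref{thm:string}]\label{E}
The Segal $\mathbb{E}_\infty$-monoid $\Str(A)_\bullet$ is free on $A$.
Hence its Rezk completion is the free symmetric monoidal $\infty$-category on $A$.
\end{thmA}

For the proof we build $\Str(A)$ by attaching, for each connected labelled graph, the nerve of its lattice of cuts.
If the graph has at least two vertices then the proper part of this lattice is contractible, which makes the attachment inner anodyne.
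The resulting proof is independent of the obstruction theory and the level graphs used in \cite{BS22}.

\subsubsection*{Outlook}
We do not treat graphs with directed cycles or undirected graphs, so the wheeled and modular parts of Hackney's proposal are not addressed here.
Acyclicity is used in Lemma~\ref{lem:subst}, where it prevents substitution from creating a circle without vertices.
For modular $\infty$-operads see \cite{Ste25}.

\subsubsection*{Conventions}
We write $\CMon$ for the $\infty$-category of $\mathbb{E}_\infty$-monoids in spaces and $\xF X = \coprod_n X^n_{h\Sigma_n}$ for the free one on $X$.
A map $f \colon M \to N$ in $\CMon$ is \emph{equifibered} if addition $f^{-1}(a) \times f^{-1}(b) \to f^{-1}(a+b)$ is an equivalence for all $a, b \in N$.
We use two facts from \cite[\S 2.1]{BS22}: equifibered maps are closed under limits in $\Ar(\CMon)$, and $M \to \xF B$ is equifibered if and only if $\xF(M \times_{\xF B} B) \to M$ is an equivalence.

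We also use the following form of the Barr--Beck theorem \cite[Corollary 4.7.3.16]{HA}.
Suppose that $U \colon \mathcal{A} \to \mathcal{B}$ and $U' \colon \mathcal{A}' \to \mathcal{B}$ are conservative right adjoints that create colimits of $U$-split, respectively $U'$-split, simplicial objects.
Then a functor $\mathcal{A} \to \mathcal{A}'$ over $\mathcal{B}$ that takes free objects to free objects, via the canonical comparison map, is an equivalence.

\section{Graphs and Segal presheaves}\label{sec:graphs}

In this section we define the category $\bD$ and compute its free Segal presheaves.

\subsection{The category of acyclic graphs}

\begin{defn}
A \emph{graph} $G$ consists of finite sets $\sE(G)$ and $\sV(G)$ of edges and vertices, and subsets $\inp(v), \out(v) \subset \sE(G)$ for each vertex $v$.
Each edge is an input of at most one vertex, its \emph{target}, and an output of at most one vertex, its \emph{source}.
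We require the relations $e < v$ for $e \in \inp(v)$ and $v < e$ for $e \in \out(v)$ to generate a strict partial order on $\sE(G) \sqcup \sV(G)$.
The edges without a source form $\inp(G)$ and those without a target form $\out(G)$.

A \emph{subgraph} is a subset of $\sE(G) \sqcup \sV(G)$ that contains the inputs and outputs of each of its vertices.
It is \emph{convex} if it is convex for the partial order.
\end{defn}

Graphs may be disconnected or empty.
Every edge is a convex subgraph, and so is every \emph{corolla} $C_v = \{v\} \cup \inp(v) \cup \out(v)$.
The next definition is modelled on the description of $\bG$ in \cite[\S 2.2]{CH22}.

\begin{defn}
A \emph{morphism} $f \colon G \to H$ consists of a function $f \colon \sE(G) \to \sE(H)$ and subgraphs $H_v \subset H$ for $v \in \sV(G)$, with pairwise disjoint vertex sets and with $f(\sE(C_v)) \subset H_v$.
For a subgraph $K \subset G$ we put $f(K) = f(\sE(K)) \cup \bigcup_{v \in \sV(K)} H_v$.
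If $K$ is convex, we require that $f(K)$ is convex and that $f$ restricts to bijections $\inp(K) \to \inp(f(K))$ and $\out(K) \to \out(f(K))$.

The composite $gf$ assigns $g(H_v)$ to $v$.
Since $(gf)(K) = g(f(K))$, this defines a category $\bD$.
We call $f$ \emph{active}, written $G \act H$, if $f(G) = H$.
We call it \emph{inert} if it is an isomorphism onto a convex subgraph.
\end{defn}

Suppose we are given a graph $G$ and, for each vertex $v$, a graph $H_v$ with bijections $\inp(v) \cong \inp(H_v)$ and $\out(v) \cong \out(H_v)$.
The \emph{substitution} $G\{H_v\}$ has vertex set $\coprod_v \sV(H_v)$.
Its edge set is the quotient of $\sE(G) \sqcup \coprod_v \sE(H_v)$ by these bijections.

\begin{lem}\label{lem:subst}
The substitution $H = G\{H_v\}$ is a graph and the evident $f \colon G \to H$ is an active morphism.
Every active morphism is of this form.
Moreover, for each $h \in \sE(H)$ the set
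\[
S_h = \{ e \in \sE(G) \mid f(e) = h \} \cup \{ v \in \sV(G) \mid h \in H_v \}
\]
is a non-empty directed path in $G$.
\end{lem}
\begin{proof}
Draw a link from each $e \in \inp(v)$ to the corresponding input of $H_v$, and from each output of $H_v$ to the corresponding $e \in \out(v)$.
Every element of $\sE(G) \sqcup \coprod_v \sE(H_v)$ has at most one incoming and one outgoing link.
Sending $\sE(H_v)$ to $v$ turns links into steps of directed paths in $G$.
As $G$ is acyclic, an edge $h$ of $H$ is a finite chain of links, and this chain maps bijectively onto a directed path, which is $S_h$.
In particular each $H_v$ embeds into $H$.
The first member of the chain is either an input of $G$ or an edge with a source in some $H_v$, and no later member has such a source.
The dual statement holds for the last member.
So $h$ has at most one source and one target.

For a vertex $w$ of $H_v$ put $S_w = \{v\}$.
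If $x$ is directly followed by $x'$ in $H$, then $S_x$ ends where $S_{x'}$ begins.
A directed cycle in $H$ would thus give a closed directed path in $G$.
This path is constant, so the cycle would lie in a single $H_v$.
Hence $H$ is a graph.

Let $K \subset G$ be convex, and note that $x \in f(K)$ if and only if $S_x$ meets $K$.
If a directed path in $H$ has both ends in $f(K)$, then for each intermediate $x$ the path $S_x$ lies between two points of $K$.
So $f(K)$ is convex.
For an edge $h$ of $f(K)$ the set $S_h \cap K$ is an interval in $S_h$.
If it begins with a vertex $v$, then $v$ is the beginning of $S_h$ because $K$ contains $\inp(v)$, and so $h$ has a source in $f(K)$.
If it begins with an edge $e$, then $e \in \inp(K)$ and $h \in \inp(f(K))$.
Conversely, every $e \in \inp(K)$ is the beginning of $S_{f(e)} \cap K$.
So $f$ gives a bijection $\inp(K) \cong \inp(f(K))$, and dually for outputs.

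Finally, any active $f \colon G \act H$ induces a map $G\{H_v\} \to H$ that is bijective on vertices and surjective on edges.
Consider a chain that maps to $h \in \sE(H)$.
If $h$ has a source, then the chain begins with $h \in \sE(H_v)$ for the unique $H_v$ containing this source.
Otherwise it begins with the unique input of $G$ that maps to $h$.
So the map is also injective on edges.
\end{proof}

\begin{obs}
Every morphism factors as $G \act f(G) \hookrightarrow H$, and a morphism factors (uniquely) through a convex subgraph if and only if its image is contained in it.
Hence the active and inert maps form a factorization system.
There is a functor $|-| \colon \bD^\op \to \Fin_*$ with $|G| = \sV(G)_+$, where $|f|$ sends the vertices of $H_v$ to $v$ and all other vertices to the base point.
It preserves active and inert maps.
\end{obs}

Let $j \colon \bG \to \bD$ be the subcategory of connected (in particular non-empty) graphs and those morphisms for which all $H_v$ are connected.
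Its morphisms are substitutions of connected graphs followed by convex inclusions, so it is the graphical category of \cite{HRY15}; see \cite[\S 2.4]{Koc16} and \cite{CH22}.
It contains $\Delta$ as the linear graphs.

\subsection{Free Segal presheaves}

Let $\bD^\el$ be the category of the single edge $\eta$, the corollas, and the inert maps between them.
A \emph{signature} is a presheaf of spaces $A$ on $\bD^\el$, and we write $\Sig$ for their $\infty$-category.
Taking the colimit over the groupoid $\Fin^\simeq \times \Fin^\simeq$ of corollas shows that a signature is the same as a space of colours $X = A(\eta)$ with a map $A_1 \to \xF X \times \xF X$.
We denote the fibers of this map by $A(x;y)$.

A graph $G$ defines the signature of inert maps into $G$.
This is the colimit of the edges and corollas of $G$ over their incidence poset $\el(G)$.
We put
\[
A(G) = \Map_\Sig(G, A) \simeq \lim_{x \in \el(G)^\op} A(x).
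\]
A presheaf $Y$ on $\bD$ has an underlying signature $UY$, and it is \emph{Segal} if $Y(G) \to (UY)(G)$ is an equivalence for all $G$.
The same definition applies to $\bG$ and $\Delta$, and to presheaves with values in $\Cat$.
The following is an instance of the formalism of extendable patterns \cite{CHa21}; we give the direct argument.

\begin{lem}\label{lem:free}
The functor $U \colon \Seg_\bD(\cS) \to \Sig$ is conservative, creates colimits of $U$-split simplicial objects, and has a left adjoint $\Fr_\bD$ with
\[
\Fr_\bD(A)(G) \simeq \colim_{G \act H} A(H).
\]
Here the colimit is over the groupoid $\Act(G)$ of active maps out of $G$.
The same holds for $\bG$.
\end{lem}
\begin{proof}
The restriction of a Segal presheaf $Y$ along the inclusion $i$ of the inert maps is $(UY)(-)$.
So $U$ is conservative, and a $U$-split simplicial object is split after applying $i^*$.
Its pointwise colimit is therefore Segal.

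It remains to show that $i_! A(-)$ is Segal and given by the stated formula.
Let $\Act$ be the category whose objects are active maps and whose morphisms are squares that are inert on targets.
The source functor $s \colon \Act \to \bD$ is a right fibration with fibers $\Act(G)$.
The target functor $t$ is left adjoint to $\delta \colon H \mapsto \mathrm{id}_H$.
Hence $i_! \simeq s_! \delta_! \simeq s_! t^*$, which gives the formula.

By Lemma~\ref{lem:subst} we have $\Act(\eta) \simeq *$ and $\Act(G) \simeq \prod_v \Act(C_v)$.
So it suffices to check the Segal condition on the fiber over each $f \colon G \act H$.
This follows if $\colim_{x \in \el(G)} f(x) \to H$ is an equivalence in $\Sig$.
On corollas it is one because the sets $\sV(H_v)$ partition $\sV(H)$.
On $\eta$ its fiber over an edge $h$ is the classifying space of the path $S_h \subset \el(G)$, which is contractible.
\end{proof}

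\section{The envelope and string diagrams}

In this section we prove Theorem~\ref{E} and deduce the unenriched comparison.

\subsection{Pre-PROPs}

\begin{defn}
A \emph{pre-PROP} is a Segal object $P \colon \Delta^\op \to \CMon$ together with a space $X$ and an equivalence $\xF X \simeq P_0$.
We write $\pPROP = \Seg_\Delta(\CMon) \times_\CMon \cS$, and we let $U \colon \pPROP \to \Sig$ send $P$ to $P_1 \to \xF X \times \xF X$.
\end{defn}

We also regard $P$ as a functor $\Delta^\op \times \Fin_* \to \cS$.
Its restriction to the inert maps is a functor of $UP$.
So, as in Lemma~\ref{lem:free}, $U$ is conservative and colimits of $U$-split simplicial objects exist and are computed level-wise.
The terminal pre-PROP is $T_\bullet = (\Fin^\simeq)^{\bullet+1}$.

The following construction is parallel to those of \cite{HK21} and \cite[\S 4]{BS22}, with $T$ taking the role of $\Fin$ or $\Csp$.

\begin{const}\label{const:env}
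Let $q \colon \bT \to \Delta^\op \times \Fin_*$ be the unstraightening of $T$.
An object $t$ over $([n], I_+)$ is a tuple of finite sets $A_0, \dots, A_n$ over $I$.
Let $\varphi(t)$ be the graph with edges $\coprod_k A_k$ and vertices $\{1,\dots,n\} \times I$, where the inputs and outputs of $(k,i)$ are the fibers of $A_{k-1}$ and $A_k$ over $i$.
When $I$ is a point we call $\varphi(t)$ a \emph{tower}.

A morphism $t \to t'$ over $\lambda \colon [m] \to [n]$ and $\alpha \colon I_+ \to J_+$ identifies $A'_l$, over $J$, with the part of $A_{\lambda(l)}$ lying over $\alpha^{-1}(J)$.
It induces a map $\varphi(t') \to \varphi(t)$ that sends $(l,j)$ to the part of $\varphi(t)$ over $\alpha^{-1}(j)$ between the levels $\lambda(l-1)$ and $\lambda(l)$.
This is a substitution followed by a convex inclusion, so we obtain a functor $\varphi \colon \bT \to \bD^\op$.
It satisfies
\begin{equation}\label{eq:vertices}
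|\varphi(-)| \cong \wedge \circ q, \qquad \text{where } \wedge([n], I_+) = (\{1,\dots,n\} \times I)_+ .
\end{equation}
For a presheaf $Y$ on $\bD$ we define its \emph{envelope} as $\Env(Y) = q_! \varphi^* Y$.
\end{const}

The fiber of $\Env(Y) \to T$ at $t$ is $Y(\varphi(t))$.
If $Y$ is Segal, this is a product over $I$ of the values of $Y$ on towers, each of which is an iterated fiber product of values on corollas.
So $\Env(Y)$ is a Segal object in $\CMon$ with $\Env(Y)_0 \simeq \xF(Y(\eta))$.
We obtain a functor $\Env \colon \Seg_\bD(\cS) \to \pPROP$ with $U \circ \Env \simeq U$.

\subsection{The cell structure on string diagrams}

We define $\Str(A) = \Env(\Fr_\bD A)$ and begin by making it explicit.

\subsubsection*{Cuts and layerings}
For a graph $H$ let $J(H)$ be the lattice of downward closed subsets of the poset $\sV(H)$.
For $S \subset S'$ in $J(H)$ let $H[S,S']$ be the subgraph with vertices $S' \setminus S$ whose edges are those with source (if any) in $S'$ and target (if any) outside $S$.
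It is the intersection of a downward and an upward closed subset of $H$, hence convex.
Its inputs are $H[S,S]$ and its outputs are $H[S',S']$.
Moreover, $H[S,S'']$ is glued from $H[S,S']$ and $H[S',S'']$ along $H[S',S']$.

A chain $S_0 \subset \dots \subset S_n$ therefore defines a map to $H$, with image $H[S_0,S_n]$, from the tower with $A_k = H[S_k,S_k]$.
This is compatible with simplicial operators and with isomorphisms of $H$.
Writing $\mathrm{y}H$ for the representable presheaf, we get a map of simplicial groupoids
\[
\chi_H \colon N_\bullet J(H) \longrightarrow \Env(\mathrm{y}H)_\bullet .
\]
We call the chain an \emph{$n$-layering} if $S_0 = \emptyset$ and $S_n = \sV(H)$.
By Lemma~\ref{lem:subst}, $n$-layerings of $H$ are the same as active maps to $H$ from a tower of height $n$: we recover $S_k$ as the set of vertices substituted into the first $k$ levels.

Hence $\Dag = \Str(*)$ is the Segal groupoid of layered graphs, with addition given by disjoint union.
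(Such layered structures appear in \cite{GKT20}.)
By Lemma~\ref{lem:free},
\[
\Str(A)_n \simeq \colim_{(H, S_\bullet) \in \Dag_n} A(H),
\]
and the simplicial operators restrict $A$-labellings to the subgraphs $H[S_k,S_l]$.
Since $A(H \sqcup H') \simeq A(H) \times A(H')$, the map $\Str(A)_n \to \Dag_n$ is equifibered.
As $\Dag_n$ is free on the connected layered graphs, $\Str(A)_n$ is free on the subspace where $H$ is connected.

\subsubsection*{Attaching cells}
Let $\partial NJ(H) \subset NJ(H)$ be the simplicial subset of chains that are not layerings.

\begin{lem}\label{lem:anodyne}
If $H$ is connected and has at least two vertices, then $\partial NJ(H) \to NJ(H)$ is inner anodyne.
\end{lem}
\begin{proof}
Let $K$ be the nerve of $J(H) \setminus \{\emptyset, \sV(H)\}$.
The inclusion in question is
\[
\partial = (\Delta^0 \star K) \cup (K \star \Delta^0) \longrightarrow \Delta^0 \star K \star \Delta^0 .
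\]
Let $M$ be the set of minimal vertices of $H$.
Some edge joins two vertices, so $M \neq \sV(H)$ and $M$ is a vertex of $K$.
Every non-empty downward closed set meets $M$.
Hence $S \supset S \cap M \subset M$ is a contraction of $K$.

For an inclusion of simplicial sets $L \subset L'$ consider
\[
(\Delta^0 \star L \star \Delta^0) \cup (\Delta^0 \star L') \cup (L' \star \Delta^0) \longrightarrow \Delta^0 \star L' \star \Delta^0 .
\]
The class of inclusions for which this is inner anodyne is closed under pushouts, transfinite composition and retracts.
It contains every horn $\Lambda^m_i \subset \Delta^m$ with $0 \le i \le m$, for which the map is $\Lambda^{m+2}_{i+1} \subset \Delta^{m+2}$.
So it contains all anodyne maps, and in particular $\{M\} \subset K$.
Finally, $\partial \to \partial \cup (\Delta^0 \star \{M\} \star \Delta^0)$ is a pushout of $\Lambda^2_1 \subset \Delta^2$.
\end{proof}

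\begin{thm}\label{thm:string}
Let $A = (A_1 \to \xF X \times \xF X)$ be a signature and $P \in \Seg_\Delta(\CMon)$.
Restriction to edges and corollas is an equivalence
\[
\Map(\Str(A), P) \xrightarrow{\ \simeq\ } \Map(X, P_0) \times_{\Map(A_1, P_0 \times P_0)} \Map(A_1, P_1).
\]
In particular, $\Str$ is left adjoint to $U \colon \pPROP \to \Sig$.
\end{thm}
\begin{proof}
Let $\Str^k \subset \Str(A)$ be the simplicial submonoid of graphs all of whose components have at most $k$ vertices.
Then $\Str^0$ is constant at $\xF X$ and $\Str(A) = \colim_k \Str^k$.

For $k \ge 1$ let $B_k = \colim_H A(H)$, where $H$ runs over the groupoid of connected graphs with $k$ vertices.
A point $(H,a) \in B_k$ determines a map $\mathrm{y}H \to \Fr_\bD A$, naturally in $(H,a)$.
Applying $\Env$ and precomposing with $\chi_H$ gives a map of simplicial spaces
\[
Q_k = \colim_{(H,a) \in B_k} NJ(H) \longrightarrow \Str^k
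\]
that sends a chain $S_\bullet$ to the layered and labelled graph $H[S_0,S_n]$.
If the chain is not a layering, this graph has fewer than $k$ vertices.
Putting $\partial Q_k = \colim_{B_k} \partial NJ(H)$ and applying $\xF$ level-wise we obtain a square
\[
\begin{tikzcd}
\xF(\partial Q_k) \ar[r] \ar[d] & \Str^{k-1} \ar[d] \\
\xF(Q_k) \ar[r] & \Str^k
\end{tikzcd}
\]
in $\Fun(\Delta^\op, \CMon)$.
In degree $n$ the complement of $\partial Q_k$ in $Q_k$ is the space $Z$ of connected, labelled, $n$-layered graphs with $k$ vertices.
It maps by the identity to the generators of $\Str^k_n$ that are not in $\Str^{k-1}_n$.
So both vertical maps are of the form $M \to M \oplus \xF Z$, compatibly, and the square is a pushout.

Thus $\Map(\Str^k, P) \to \Map(\Str^{k-1}, P)$ is a base change of the limit over $B_k$ of the maps $\Map(NJ(H), P) \to \Map(\partial NJ(H), P)$.
For $k \ge 2$ these are equivalences by Lemma~\ref{lem:anodyne}, because Segal spaces are local with respect to inner anodyne maps \cite[\S 3]{JT07}.
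For $k=1$ we have $B_1 = A_1$ and $\partial NJ(H) \subset NJ(H)$ is $\partial \Delta^1 \subset \Delta^1$.
This proves the formula.
The adjunction follows by restricting to the maps that send $X$ to the colours of $P$.
\end{proof}

Rezk completion preserves finite products, so it induces a left adjoint to the nerve of symmetric monoidal $\infty$-categories.
This gives the second half of Theorem~\ref{E}.

\begin{thm}\label{thm:spaces}
The functor $\Env \colon \Seg_\bD(\cS) \to \pPROP$ is an equivalence.
\end{thm}
\begin{proof}
Both sides are conservative over $\Sig$ and create split colimits.
By Theorem~\ref{thm:string}, $\Env$ sends the free object $\Fr_\bD A$ to a free object on $A$.
Now apply the Barr--Beck theorem.
\end{proof}

\section{Enrichment}

We now deduce Theorem~\ref{A}.
The idea is to embed $\cV$ into $\cE = (\Cat)_{/\cV}$, where enrichment becomes slicing.
This is a variant of the use of right fibrations and Day convolution in \cite{CHa22,CHa23,Ram22}.
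We enlarge the universe so that $\cV$ is small.
All our equivalences preserve the space of colours, so they restrict to the original universe.

\subsection{Algebroids}

Let $\cO$ be one of $\Delta^\op$, $\bG^\op$, $\bD^\op$ with its vertex functor $|-| \colon \cO \to \Fin_*$, or $\Delta^\op \times \Fin_*$ with $|-| = \wedge$.
Let $Z \colon \cO \to \cS$ be a Segal object.
By an \emph{operation} of $Z$ we mean a point of its value at a corolla, respectively at $([1],1_+)$.
Let $\Alg_Z(\cV)$ be the $\infty$-category of functors over $\Fin_*$ from the unstraightening of $Z$ to $\cV^\otimes$ that send all lifts of inert maps to cocartesian edges.
Such an algebra assigns an object of $\cV$ to each operation of $Z$.

\begin{defn}[\cite{GH15,CH22,CHa23}]
For $\Xi \in \{\Delta, \bG, \bD\}$ let $\Algd_\Xi(\cV) \to \cS$ be the cartesian fibration for the functor $X \mapsto \Alg_{X^{\sE(-)}}(\cV)$.
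\end{defn}

We recall the following from \cite[\S 4.3, \S 5.6, \S 5.7]{GH15}.
The $\infty$-category $\Algd_\Delta(\cV)$ is symmetric monoidal, naturally in symmetric monoidal functors of $\cV$.
The tensor product multiplies the spaces of objects and tensors the morphism objects, and on algebroids with one object it is the pointwise tensor product of algebras.
The complete algebroids form a symmetric monoidal localization $\Cat^\cV$, whose unit maps are fully faithful and essentially surjective and which inverts exactly such maps.
A $\bG$- or $\bD$-algebroid is \emph{complete} if its restriction to $\Delta$ is.
The complete $\bG$-algebroids are the enriched $\infty$-properads of \cite{CH22}; see \cite[\S 3.3]{CHa23}.
We put
\[
\pPROP(\cV) = \CAlg(\Algd_\Delta(\cV)) \times_\CMon \cS,
\]
where the pullback is along the space of objects and $\xF$.

\begin{obs}\label{obs:cartesian}
By \cite[Proposition 5.1]{CHa22}, an algebra in $\Cat$ is a functor to $\Cat$ whose value at each object is the product of its values at the constituent operations.
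Left Kan extension identifies functors on the unstraightening of $Z$ with $\Fun(\cO, \Cat)_{/Z}$; see \cite[Corollary 9.8]{GHN17} for spaces, and apply this to each level of the nerve.
Hence, naturally in $Z$, the objects of $\Alg_Z(\Cat)$ are maps of Segal objects $Y \to Z$ that are an equivalence at $\eta$, respectively at $([0],1_+)$.
The value at an operation $z$ is the fiber $Y_z$.

In particular $\Algd_\Xi(\Cat)$ consists of the Segal objects in $\Cat$ whose value at $\eta$ is a space.
Likewise $\Algd_\Xi(\cS) \simeq \Seg_\Xi(\cS)$.
In both cases the tensor product on $\Algd_\Delta$ is the cartesian product, so that $\pPROP(\cS) \simeq \pPROP$.
\end{obs}

\subsection{Enrichment as slicing}

As $\cV$ is a commutative algebra in $\Cat$, the slice $\cE = (\Cat)_{/\cV}$ is symmetric monoidal \cite[\S 2.2.2]{HA}.
The tensor product of $p \colon K \to \cV$ and $p' \colon K' \to \cV$ is $p \otimes p' \colon K \times K' \to \cV$.
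Regard $\cV$ as a functor $\Fin_* \to \Cat$ and put $\cV_\Xi = \cV \circ |-|$ and $B\cV = \cV \circ \wedge$.
By the definition of the monoidal slice, an algebra in $\cE$ is an algebra in $\Cat$ with a map to the restriction of $\cV$.
Therefore
\begin{equation}\label{eq:slice}
\Algd_\Xi(\cE) \simeq \Algd_\Xi(\Cat)_{/\cV_\Xi}.
\end{equation}

\begin{lem}\label{lem:W}
Let $\cW \subset \cE$ be the full subcategory of diagrams that have a colimit which is preserved by all functors $v \otimes -$.
It is a symmetric monoidal subcategory.
The colimit is a symmetric monoidal functor $L \colon \cW \to \cV$, with fully faithful right adjoint $\iota(v) = \cV_{/v}$.
\end{lem}
\begin{proof}
The functor $(\mathrm{ev}_0, \mathrm{ev}_1) \colon \Ar(\cV) \to \cV \times \cV$ is a map of symmetric monoidal cocartesian fibrations over $\cV$.
By monoidal straightening \cite[Proposition A.2.1]{Hin15} it gives a lax symmetric monoidal functor $v \mapsto \cV_{/v}$ with a map to the constant functor at $\cV$.
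This is a lax symmetric monoidal functor $\iota \colon \cV \to \cE$.
It lands in $\cW$ because $\cV_{/v}$ has a terminal object.

The space $\Map_\cE(p, \iota v)$ is the space of cocones from $p$ to $v$.
So $L \dashv \iota$ and $L\iota \simeq \mathrm{id}$.
For $p, p' \in \cW$, computing the colimit one variable at a time shows that $p \otimes p' \in \cW$ and that $L(p \otimes p') \to Lp \otimes Lp'$ is an equivalence.
The unit is clearly preserved.
Hence $L$ is symmetric monoidal by \cite[Corollary 7.3.2.12]{HA}.
\end{proof}

Composition gives adjunctions $L \dashv \iota$ on all $\Alg_Z$, naturally in $Z$, and hence on $\Algd_\Xi$.
Thus $\iota$ identifies $\cV$-valued algebras with the $\cE$-valued ones that are \emph{representable}, meaning that their value at each operation is of the form $\cV_{/v}$.

\begin{lem}\label{lem:CAlg}
There is an equivalence $\CAlg(\Algd_\Delta(\cE)) \simeq \CAlg(\Algd_\Delta(\Cat))_{/B\cV}$ lifting \eqref{eq:slice}.
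Moreover, $L \dashv \iota$ lifts to an adjunction that identifies $\CAlg(\Algd_\Delta(\cV))$ with the representable objects in $\CAlg(\Algd_\Delta(\cW))$.
\end{lem}
\begin{proof}
The terminal commutative algebra in $\cE$ is $\mathrm{id}_\cV$.
Its restriction $\tau$ along $\wedge$ is a commutative algebra in $\Algd_\Delta(\cE)$ with one object, and the underlying algebroid of $\tau$ is terminal.
The symmetric monoidal functor induced by $\cE \to \Cat$ sends $\tau$ to $B\cV$.
So we get a symmetric monoidal functor
\[
\Algd_\Delta(\cE) \simeq \Algd_\Delta(\cE)_{/\tau} \longrightarrow \Algd_\Delta(\Cat)_{/B\cV},
\]
which is an equivalence by \eqref{eq:slice}.
Now take commutative algebras.

The functor $L \colon \Algd_\Delta(\cW) \to \Algd_\Delta(\cV)$ is symmetric monoidal and has a fully faithful right adjoint.
By \cite[Corollary 7.3.2.7]{HA} the adjunction lifts to commutative algebras.
Its unit and counit are computed on underlying objects, which gives the second claim.
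\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:enriched}
For every symmetric monoidal $\infty$-category $\cV$ there is an equivalence
\[
\Env \colon \Algd_\bD(\cV) \xrightarrow{\ \simeq\ } \pPROP(\cV)
\]
over $\cS$ with $\Hom_{\Env(Y)}(x,y) \simeq Y(x;y)$.
The restriction of $\Env(Y)$ along $X \to \xF X$ is $Y|_\Delta$.
The equivalence commutes with change of enrichment along symmetric monoidal functors.
\end{thm}
\begin{proof}
First let the enrichment be $\Cat$, and regard $\infty$-categories as complete Segal spaces.
Then $\Algd_\bD(\Cat) \subset \Fun(\Delta^\op, \Seg_\bD(\cS))$ and $\pPROP(\Cat) \subset \Fun(\Delta^\op, \pPROP)$ are full subcategories.
Both are cut out by the same conditions on the underlying simplicial signature: the colours are constant and each simplicial space of operations from $x$ to $y$ is a complete Segal space.
So Theorem~\ref{thm:spaces} gives $\Algd_\bD(\Cat) \simeq \pPROP(\Cat)$.

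By \eqref{eq:vertices} we have
\[
\Env(\cV_\bD) = q_! q^* B\cV \simeq T \times B\cV .
\]
Since $T$ is the terminal pre-PROP, a map of pre-PROPs $P \to T \times B\cV$ is the same as a map $P \to B\cV$ of commutative algebras.
By \eqref{eq:slice} and Lemma~\ref{lem:CAlg} we therefore have
\[
\Algd_\bD(\cE) \simeq \Algd_\bD(\Cat)_{/\cV_\bD} \simeq \pPROP(\Cat)_{/T \times B\cV} \simeq \pPROP(\cE).
\]
This equivalence preserves the objects of operations in $\cE$.
So it restricts to the $\cW$-valued objects and to the representable ones, and the latter restriction is the desired equivalence.
The claim about $Y|_\Delta$ holds because $\varphi$ sends a tuple of singletons to a linear graph.

A symmetric monoidal functor $F \colon \cV \to \cV'$ induces $F_! \colon \cE \to \cE'$, and $\Ar(F)$ induces an equivalence $L' F_! \iota \simeq F$ of lax symmetric monoidal functors.
By construction $\Env$ commutes with $F_!$, $\iota$ and $\iota'$, and hence also with the left adjoint $L'$.
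So it commutes with $F$.
\end{proof}

It remains to express pre-PROPs in terms of complete $\cV$-categories.

\begin{prop}\label{prop:flagged}
Completion $P \mapsto \widehat{P}$ identifies $\pPROP(\cV)$ with the full subcategory of $\SM(\cV) \times_\cS \Ar(\cS)$ on those $(\cC, X \to \cC^\simeq)$ for which $\xF X \to \cC^\simeq$ is surjective on $\pi_0$.
\end{prop}
\begin{proof}
Let $Q \in \CAlg(\Algd_\Delta(\cV))$ and let $f \colon M \to Q_0$ be a map in $\CMon$.
In the description of Lemma~\ref{lem:CAlg} we can form $f^*Q = Q_\bullet \times_{Q_0^{\bullet+1}} M^{\bullet+1}$.
The map $f^*Q \to Q$ is fully faithful and is a cartesian lift of $f$.
It follows that all fully faithful maps are cartesian over $\CMon$.
This applies in particular to $Q \to \widehat{Q}$.
So for pre-PROPs $P$ and $Q$ with colours $X$ and $X'$ we have
\[
\Map(P,Q) \simeq \Map(P, \widehat{Q}) \times_{\Map(X, \widehat{Q}^\simeq)} \Map(X,X')
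\simeq \Map(\widehat{P}, \widehat{Q}) \times_{\Map(X, \widehat{Q}^\simeq)} \Map(X,X'),
\]
which shows that the functor is fully faithful.
Its image lies in the stated subcategory because $P \to \widehat{P}$ is essentially surjective.
Conversely, if $f \colon \xF X \to \cC^\simeq$ is surjective on $\pi_0$, then $f^*\cC \to \cC$ is fully faithful and essentially surjective, so it is the completion of $f^*\cC$.
\end{proof}

\begin{cor}\label{cor:complete}
The $\bD$-algebroid corresponding to $(\cC, X \to \cC^\simeq)$ is complete if and only if $X \to \cC^\simeq$ is a monomorphism.
The functor $\cC \mapsto (\cC, \mathrm{id}_{\cC^\simeq})$ is a fully faithful right adjoint $\SM(\cV) \to \Algd_\bD(\cV)$.
For $\cV = \cS$, the $\infty$-PROPs of \cite{HK21} are the full subcategory where $\xF X \to \cC^\simeq$ is an equivalence.
\end{cor}
\begin{proof}
The completion of $Y|_\Delta$ is the full subcategory of $\cC$ on the image of $X$.
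So $Y|_\Delta$ is complete if and only if $X$ maps by an equivalence onto its image in $\cC^\simeq$.
The left adjoint in the second claim forgets $X$.
The third claim is the definition in \cite[\S 2.4]{HK21}.
\end{proof}

\begin{war}
For properads, completeness of the unary operations implies completeness of the envelope \cite[\S 3.3]{BS22}.
This fails for PROPs, where operations of other arities can be invertible.
For example, the terminal presheaf on $\bD$ is complete, but it corresponds to $\cC = *$ and $X = *$, and $\xF(*) \not\simeq *$.
So complete Segal presheaves on $\bD$ are strictly more general than the $\infty$-PROPs of \cite{HK21}.
\end{war}

\section{Enriched \texorpdfstring{$\infty$}{infinity}-properads}

In this section we prove Theorem~\ref{C} by studying the left adjoint of restriction along $j \colon \bG \to \bD$.

\subsection{Properads in spaces}

We regard $\Csp$ as a pre-PROP with one colour, via its nerve.
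Thus $\Csp_n$ is the groupoid of pushout preserving functors $\mathrm{Tw}[n] \to \Fin$.
The monoid $\Csp_1$ is free on the \emph{elementary} cospans $I \to * \leftarrow J$, and these form a terminal signature.
For $P \in \pPROP_{/\Csp}$ let $P^\el \subset UP$ be the sub-signature of operations lying over elementary cospans.
We call $P$ \emph{equifibered} if all $P_n \to \Csp_n$ are.
This is automatic for $n=0$, so by the Segal condition it is equivalent to $\xF(P_1^\el) \to P_1$ being an equivalence.

There is a map $\pi \colon \Dag \to \Csp$ that sends a layered graph to the diagram $(k \le l) \mapsto \pi_0 H[S_k,S_l]$.
In degree $1$ the preimage of the elementary cospans consists of the connected graphs.

\begin{prop}\label{prop:properads}
Let $E$ be the left adjoint of $j^* \Env^{-1} \colon \pPROP \to \Seg_\bG(\cS)$.
It lifts to an adjunction
\[
E \colon \Seg_\bG(\cS) \rightleftarrows \pPROP_{/\Csp} : R
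\]
with $UR(P) \simeq P^\el$.
The lifted functor $E$ is fully faithful and its image consists of the equifibered objects.
\end{prop}
\begin{proof}
The left adjoint exists because both $\infty$-categories of Segal presheaves are accessible localizations of presheaf categories.
Let $Z = j^* \Env^{-1}(\Csp)$.
The map $\pi$ induces $\Fr_\bG(*) \to j^* \Fr_\bD(*) \to Z$.
Its image is a subpresheaf, and it consists of the labellings of graphs by elementary cospans.
These form a contractible space for each graph, so we obtain a monomorphism $* \to Z$.
Its adjoint $E(*) \to \Csp$ provides the lift of $E$.
The right adjoint is $R(P) = * \times_Z j^* \Env^{-1}(P)$, whose underlying signature is $P^\el$.

We claim that $EY$ is equifibered and that the unit $Y \to REY$ is an equivalence.
For $Y = \Fr_\bG A$ we have $EY \simeq \Str(A)$ by Theorem~\ref{thm:string}.
Its map to $\Csp$ sends the generators to elementary cospans, so by the same theorem it is $\Str(A) \to \Dag \xrightarrow{\pi} \Csp$.
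Hence $(EY)^\el$ consists of the connected labelled graphs.
These freely generate $\Str(A)_1$, and by Lemma~\ref{lem:free} they form $U \Fr_\bG A$.
So the claim holds for free objects.

A general $Y$ is the colimit of its bar resolution, a $U$-split simplicial object $Y_\bullet$ of free objects.
Then $(EY_\bullet)^\el \simeq UY_\bullet$ is split.
For equifibered $P$ the signature $UP$ is obtained functorially from $P^\el$ by applying $\xF$ to the operations.
So $EY_\bullet$ is $U$-split, and its colimit $EY$ is computed level-wise.
Both $\xF$ and pullback to the elementary cospans commute with geometric realizations.
Hence $EY$ is equifibered and $(EY)^\el \simeq |UY_\bullet| \simeq UY$, which proves the claim.

Finally, $R$ is conservative on equifibered objects.
By the triangle identity the counit is therefore an equivalence on them.
\end{proof}

\begin{rem}
By \cite[\S 3.3]{BS22}, $\Csp$ is the terminal pre-properad, so the equifibered objects of $\pPROP_{/\Csp}$ are the pre-properads of that paper.
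Proposition~\ref{prop:properads} thus gives a second proof that these are equivalent to $\Seg_\bG(\cS)$.
The two equivalences agree on colours and operations; we do not need a finer comparison.
\end{rem}

\subsection{Graded PROPs and the envelope}

For a space $X$ let $\Csp_X = \Csp \times_T (\xF X)^{\bullet+1}$.
Its operations are \emph{coloured cospans} $c = (I \to K \leftarrow J,\ x \colon I \to X,\ y \colon J \to X)$.
Each is the disjoint union of elementary ones $c_k = (I_k \to \{k\} \leftarrow J_k)$ for $k \in K$.

\begin{defn}
The $\infty$-category $\Gr(\cV)$ of \emph{$\Csp$-graded PROPs} is the total category of the cartesian fibration for $X \mapsto \Alg_{\Csp_X}(\cV)$.
We call $P \in \Gr(\cV)$ \emph{equifibered} if for every coloured cospan $c$ the structure map $\bigotimes_{k \in K} P(c_k) \to P(c)$, induced by the active map $K_+ \to 1_+$, is an equivalence.
Let $\Gr(\cV)^\eqf$ be the full subcategory of these.
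\end{defn}

By Observation~\ref{obs:cartesian} we have $\Gr(\cS) \simeq \pPROP_{/\Csp}$.
The two meanings of ``equifibered'' agree, since $(\Csp_X)_1$ is free on the elementary coloured cospans.
Similarly, an object of $\Gr(\cE)$ is an object of $\pPROP(\Cat)$ with maps to $\Csp$ and to $T \times B\cV$.

\begin{thm}\label{thm:properads}
For every symmetric monoidal $\infty$-category $\cV$ there is an equivalence
\[
\Algd_\bG(\cV) \simeq \Gr(\cV)^\eqf
\]
whose inverse takes the values at elementary cospans.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:properads} to simplicial objects.
As $EY$ is equifibered, its fiber over a coloured cospan $c$ is $\prod_k Y(x|_{I_k}; y|_{J_k})$.
So $E$ and $R$ preserve the $\Cat$-valued objects with a space of colours, as does $j^*\Env^{-1}$.
We have $j^* \Env^{-1}(T \times B\cV) \simeq j^* \cV_\bD = \cV_\bG$, and hence
\[
\Map(EY, T \times B\cV) \simeq \Map(Y, \cV_\bG).
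\]
Slicing over these objects gives an adjunction $E \colon \Algd_\bG(\cE) \rightleftarrows \Gr(\cE) : R$.
Its unit is an equivalence and $E$ lands in equifibered objects, because equivalences in $\cE$ are detected in $\Cat$.
In particular,
\begin{equation}\label{eq:E}
(EY)(c) \simeq \bigotimes_{k \in K} Y(x|_{I_k}; y|_{J_k}) \quad \text{in } \cE .
\end{equation}

The functor $R$ takes the values at elementary cospans, so it preserves representable objects and restricts to $R \colon \Gr(\cV) \to \Algd_\bG(\cV)$.
For $Y \in \Algd_\bG(\cV)$ the object $E \iota Y$ is $\cW$-valued by \eqref{eq:E}, and
\[
\Map(LE\iota Y, P) \simeq \Map(E \iota Y, \iota P) \simeq \Map(\iota Y, \iota RP) \simeq \Map(Y, RP).
\]
So $LE\iota$ is left adjoint to $R$.
It lands in $\Gr(\cV)^\eqf$ because $L$ is symmetric monoidal.
Its unit is an equivalence because $L \iota \simeq \mathrm{id}$.
As $R$ is conservative on $\Gr(\cV)^\eqf$, the theorem follows.
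\end{proof}

When $\cV$ has colimits we can sum over the grading.
Let $\cU \colon \SM(\cV) \to \Algd_\bG(\cV)$ be the right adjoint of Corollary~\ref{cor:complete} followed by $j^*$.
Then $\cU(\cC)$ is complete, its colours are the objects of $\cC$, and its operations are $\Hom_\cC(\bigotimes_i x_i, \bigotimes_j y_j)$.

\begin{thm}\label{thm:envelope}
If $\cV$ is presentably symmetric monoidal, then $\cU$ has a left adjoint $\Env_\bG$.
The objects of $\Env_\bG(Y)$ are tensor products of colours of $Y$, and
\[
\Hom_{\Env_\bG(Y)}\Big(\bigotimes_{i \in I} x_i, \bigotimes_{j \in J} y_j\Big) \simeq \colim_{(I \to K \leftarrow J) \in \Map_\Csp(I,J)}\ \bigotimes_{k \in K} Y(x|_{I_k}; y|_{J_k}).
\]
\end{thm}
\begin{proof}
Let $Q \in \pPROP(\cE)$ be obtained from $E \iota Y$ by forgetting the map to $\Csp$.
The $\infty$-category $Q(x,y)$ maps to the groupoid $\Map_\Csp(I,J)$, so it is the colimit of its fibers \eqref{eq:E}.
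Each fiber has a terminal object.
Therefore $Q(x,y) \to \cV$ lies in $\cW$, and its colimit is the stated formula.
For $P \in \pPROP(\cV)$, Lemma~\ref{lem:CAlg} gives
\[
\Map(LQ, P) \simeq \Map(Q, \iota P) \simeq \Map(\iota Y, j^* \Env^{-1} \iota P) \simeq \Map(Y, j^* \Env^{-1} P).
\]
By Corollary~\ref{cor:complete} the completion of $LQ$ has the universal property of $\Env_\bG(Y)$.
Completion is essentially surjective and does not change the morphism objects.
\end{proof}

\section{Rectification}

We first relate $\bD$-algebroids to classical PROPs and then prove Theorem~\ref{D}.

\subsection{The operad for PROPs}

For a set $S$ let $\Prop_S$ be the following coloured operad in sets.
Its colours are corollas with edges labelled by $S$.
An operation from $(c_i)_{i \in I}$ to $c$ is an isomorphism class of active maps $c \act H$ of $S$-labelled graphs, together with a bijection $I \cong \sV(H)$ and isomorphisms between the $c_i$ and the corresponding corollas of $H$.
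Such data have no non-trivial automorphisms, since every edge of $H$ meets a vertex or is an input.
Composition is substitution.

Classically \cite{YJ15}, the algebras for $\Prop_S$ in a symmetric monoidal $1$-category are the $S$-coloured PROPs.
These are the strict symmetric monoidal enriched categories whose monoid of objects is free on $S$.

Sending a graph to its family of corollas, and a morphism $f \colon G \to H$ to the operations $C_v \act H_v$, defines a functor $\theta$ from the unstraightening of $S^{\sE(-)}$ to $\Prop_S^\otimes$.
It lies over $\Fin_*$ and preserves inert maps.
The analogue of the next result for $\bG$ is in \cite[\S 7]{CH22}.

\begin{prop}\label{prop:operad}
For every $\cV$, the functor $\theta^*$ is an equivalence from $\Alg_{\Prop_S}(\cV)$ to the fiber of $\Algd_\bD(\cV)$ over $S$.
\end{prop}
\begin{proof}
Let $\cV = \cS$.
The invertible unary operations of $\Prop_S$ are the isomorphisms of corollas, so both sides have forgetful functors to $\Fun(\xF S \times \xF S, \cS)$.
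These are conservative and create sifted colimits.
By \cite[\S 3.1.3]{HA}, the free $\Prop_S$-algebra on $A$ sends $c$ to the colimit of $\prod_i A(c_i)$ over the groupoid of all operations with target $c$.
The functor $\theta$ identifies this groupoid with that of the labelled active maps $c \act H$.
So by Lemma~\ref{lem:free} $\theta^*$ preserves free objects, and the Barr--Beck theorem applies.

Passing to simplicial objects gives the claim for $\Cat$.
Slicing over $\cV$ gives it for $\cE$.
Restricting to representable objects gives it for $\cV$.
\end{proof}

\begin{rem}\label{rem:nerve}
Taking $\cV = \Set$ and varying $S$ shows that set-valued Segal presheaves on $\bD$ are equivalent to the $1$-category of coloured PROPs.
\end{rem}

\subsection{Symmetric monoidal dg-categories}

Let $k$ be a field.
For a dg-PROP $P$, the envelope in $\pPROP(\Ch_k)$ composes along towers and tensors along disjoint unions of corollas.
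So its completion is the usual symmetric monoidal dg-category of $P$.
By Theorem~\ref{thm:enriched} this is compatible with change of enrichment along the symmetric monoidal functor $\Ch_k \to \mathcal{D}(k)$.

A map of dg-PROPs is a \emph{Dwyer--Kan equivalence} if it is a quasi-isomorphism on all complexes of operations and every colour of the target is isomorphic in $H^0$ to a colour in the image.

\begin{thm}\label{thm:rect}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item The localization of the category of coloured dg-PROPs at the Dwyer--Kan equivalences is the $\infty$-category of complete $\bD$-algebroids in $\mathcal{D}(k)$.
\item The localization of the category of small strict symmetric monoidal dg-categories and strict functors at the quasi-equivalences is $\SM(\mathcal{D}(k))$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\cV = \mathcal{D}(k)$ and $\mathcal{A} = \Algd_\bD(\cV) \times_\cS \Set$.
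In characteristic zero, algebras in $\Ch_k$ over any coloured operad in sets form a model category, and its localization is the $\infty$-category of algebras in $\cV$ \cite[Theorem 4.1.1]{Hin15}.
By Proposition~\ref{prop:operad} the functor from dg-PROPs to $\mathcal{A}$ is thus a map of cartesian fibrations over $\Set$ that is a localization on each fiber.
Hence it is a localization by \cite[Proposition 2.1.4]{Hin16}.
Moreover, every morphism of $\mathcal{A}$ is equivalent to the image of a strict one: factor it as a map in a fiber followed by a cartesian map, and use a cofibrant replacement for the first.
So the composite with any further localization of $\mathcal{A}$ is again a localization.

By Theorem~\ref{A}, $\mathcal{A}$ consists of pairs $(\cC, S \to \cC^\simeq)$ where $S$ is a set that generates under $\otimes$.
We claim that $p \colon \mathcal{A} \to \SM(\cV)$ is a localization.
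Let $\Fun([n], \mathcal{A})^p$ be the wide subcategory of the natural transformations inverted by $p$.
By \cite[Theorem 3.8]{MG19}, the localization of $\mathcal{A}$ at the maps inverted by $p$ is the $\infty$-category associated to the simplicial space $[n] \mapsto |\Fun([n], \mathcal{A})^p|$.
It therefore suffices to show that the fibers of
\[
\Fun([n], \mathcal{A})^p \longrightarrow \Fun([n], \SM(\cV))^\simeq
\]
are weakly contractible.
The fiber over $\cC_0 \to \dots \to \cC_n$ consists of sequences of sets $S_0 \to \dots \to S_n$ with compatible generating maps to the $\cC_i^\simeq$.
It is non-empty, as we can build $S_i$ by adding generators to $S_{i-1}$.
It also has binary coproducts, so it is weakly contractible.

The same argument applies to the functor from $\mathcal{A}$ to complete algebroids that replaces $S$ by its image in $\cC^\simeq$.
The maps of dg-PROPs inverted by that functor are the Dwyer--Kan equivalences, which proves (1).

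The claim about $p$ shows that $\SM(\cV)$ is the localization of dg-PROPs at those maps that are quasi-equivalences of the underlying dg-categories.
The forgetful functor from dg-PROPs to strict symmetric monoidal dg-categories has a right adjoint, which takes all objects as colours.
The unit and the counit are fully faithful and essentially surjective dg-functors.
So the two categories have the same localization, which proves (2).
\end{proof}

\begin{rem}\label{rem:charp}
The hypothesis on $k$ cannot be dropped.
Let $k$ have characteristic $p > 0$.
Every $\mathbb{E}_\infty$-algebra over $k$ is the endomorphism algebra of the unit in some object of $\SM(\mathcal{D}(k))$, namely in its delooping.
In a strict symmetric monoidal dg-category this endomorphism algebra is a commutative dg-algebra.
On $H^1$ of a commutative dg-algebra the Steenrod operation $P^0$ (or $\mathrm{Sq}^0$ if $p=2$) vanishes, since the structure maps factor through strict coinvariants.
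On $H^1(S^1; k)$ it does not vanish \cite{May70}.
So the delooping of $C^*(S^1; k)$ has no strict model.
\end{rem}

\end{document}
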